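\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\At}{\widetilde{\mathbb{A}}}

\title{Unitary friezes without triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gunawan and Schiffler proved that every positive integral frieze of type $\At_{p,q}$ takes the value 1 on a whole cluster. We give a short proof that uses nothing beyond the definition of mutation. It treats the types $\mathbb{A}_n$ and $\At_{p,q}$ together, and it extends to non-zero friezes with values of either sign. We also include a brief proof of their bijection between clusters and positive unitary frieze vectors.
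\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect 1}

Consider the coefficient-free cluster algebra $\cala(Q)$ of a quiver $Q$. A \emph{positive integral frieze of type $Q$} is a ring homomorphism $\calf\colon\cala(Q)\to\ZZ$ that is positive on all cluster variables. Each cluster $\yy$ provides one, denoted by $\calf_\yy$, by setting its variables equal to 1. Friezes of this form are called \emph{unitary}, and their vectors of values on a fixed cluster $\xx$ are the \emph{positive unitary frieze vectors relative to $\xx$}.

Gunawan and Schiffler \cite{GS} proved two theorems about the assignment $\yy\mapsto\calf_\yy$. The first says that it loses no information.

\begin{theoremA}\label{thm A}
For every quiver $Q$ and every cluster $\xx$ of $\cala(Q)$, the map $\phi(\yy)=\calf_\yy(\xx)$ is a bijection from the unordered clusters of $\cala(Q)$ to the positive unitary frieze vectors relative to $\xx$.
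\end{theoremA}

The second is the main subject of this note. It is the affine analogue of a theorem of Conway and Coxeter \cite{CC}.

\begin{theoremA}\label{thm B}
All positive integral friezes of type $\At_{p,q}$ are unitary.
\end{theoremA}

The proof of Theorem \ref{thm B} in \cite{GS} identifies clusters with triangulations of an annulus, using \cite{FST}, and distinguishes bridging arcs from peripheral ones. It repeatedly flips an arc of maximal value. The delicate point is to show that a flip never creates a peripheral arc of value 2, and this is done by propagating equalities along a fan of arcs until a contradiction appears. The theorem has since been extended to a pair of pants \cite{CFGT}, by an argument that invokes the case of the annulus, and to all unpunctured surfaces \cite{FT}, by means of decorated hyperbolic structures and the Farey triangulation.

We keep from \cite{GS} the idea of a descent at a maximal value, together with the two elementary estimates that drive it. We change the invariant of the descent and the choice of the vertex. The invariant is that the subquiver on the vertices of value greater than 1 is acyclic and has at most two arrows at each vertex. Acyclicity lets us mutate at a vertex that is a \emph{source among the vertices of maximal value}, and at such a vertex the troublesome value 2 is ruled out by the inequality $a+b<2m$ for $a<m$ and $b\le m$. Thus the fan argument disappears, and so do the surface, its two kinds of arcs and the dictionary between arcs and cluster variables. What remains is Lemma \ref{lem descent}, whose proof quotes no result, not even the Laurent phenomenon.

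For Theorem \ref{thm A} the gain is modest. As in \cite{GS} we use the positivity theorem \cite{LS}, but an evaluation at 2 replaces the appeal to the representation-theoretic paper \cite{CKLP}. This step is a variant of an argument of Gunawan and Muller \cite{GM}.

Section \ref{sect 2} fixes the terminology. Theorem \ref{thm A} is proved in section \ref{sect 3} and Theorem \ref{thm B} in section \ref{sect 4}. These two sections are independent of each other.

\section{Friezes}\label{sect 2}

The classical friezes of \cite{CC} are the positive integral friezes of type $\mathbb{A}_n$. Friezes are treated as homomorphisms in \cite{F,FP,GS}, among other places. Deleting a vertex of value 1 is a familiar way to pass to a frieze of smaller rank, see \cite{FP,GM,KPQ}. We borrow this idea, but need none of the theorems about it.

\subsection{Definition}
Quivers are finite and have no loops or 2-cycles. A seed $(\xx,Q)$ attaches a variable $x_i$ to each vertex $i=1,\ldots,n$ of $Q$. The mutation $\mu_k$ replaces $x_k$ by the variable $x_k'$ given by
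\begin{equation}\label{eq exchange}
x_kx_k'=\prod_{i\to k}x_i+\prod_{k\to j}x_j,
\end{equation}
with one factor for each arrow. It changes the quiver by adding an arrow $i\to j$ for each path $i\to k\to j$, reversing the arrows at $k$, and cancelling 2-cycles. The ring $\cala(Q)$ is generated by the variables of all seeds obtained by iterated mutation \cite{FZ}.

The effect of $\mu_k$ on the arrows between $i$ and $j$ depends only on the arrows among $i$, $j$ and $k$. Hence \emph{$\mu_k$ commutes with restriction to any full subquiver containing $k$}.

\begin{definition}
An \emph{integral frieze of type $Q$} is a ring homomorphism $\calf\colon\cala(Q)\to\ZZ$. It is \emph{positive}, respectively \emph{non-zero}, if its values on all cluster variables are so. It is \emph{unitary} if it sends all variables of some cluster to $\pm1$. For a positive frieze these values are of course all equal to 1.
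\end{definition}

\subsection{Thin quivers}
\begin{definition}
A quiver is \emph{thin} if it has no oriented cycle and each of its vertices is incident to at most two arrows.
\end{definition}

Full subquivers of thin quivers are thin. A quiver has type $\mathbb{A}_n$ if it is mutation equivalent to an orientation of a path with $n$ vertices. It has type $\At_{p,q}$, where $p,q\ge1$, if it is mutation equivalent to a cycle with $p$ clockwise and $q$ counterclockwise arrows. These paths and cycles are thin, including the double arrow $1\rightrightarrows2$ of type $\At_{1,1}$.

\section{Frieze vectors}\label{sect 3}

In this section only, we use the Laurent phenomenon \cite{FZ} and the positivity theorem \cite{LS}: \emph{for any quiver $Q$, each cluster variable of $\cala(Q)$ is a Laurent polynomial with non-negative integer coefficients in the variables of any given cluster.} It follows that $\calf_\yy$ is a well-defined positive integral frieze, and that a positive integral frieze is determined by its values on any one cluster.

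\begin{proposition}\label{prop unique}
If $\calf_\yy=\calf_\zz$, then the clusters $\yy$ and $\zz$ are equal as sets.
\end{proposition}

\begin{proof}
The coefficients of $z_i$ as a Laurent polynomial in $\yy$ add up to $\calf_\yy(z_i)=1$. By positivity, $z_i=y_1^{e_1}\cdots y_n^{e_n}$ with integers $e_k$. Let $\calg$ be the frieze with value 1 on the cluster $\mu_k(\yy)$. Then $\calg(y_j)=1$ for $j\ne k$, and $\calg(y_k)=2$ by \eqref{eq exchange}. So $2^{e_k}=\calg(z_i)$ is an integer, and $e_k\ge0$.

Thus each $z_i$ is an ordinary monomial of positive degree in $\yy$. By symmetry each $y_j$ is a product of variables from $\zz$. Since $y_j$ has degree 1 in $\yy$, this product has a single factor. Hence $\yy\subset\zz$, and both sets have $n$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
The map $\phi$ is surjective by the definition of its target. If $\phi(\yy)=\phi(\zz)$, then $\calf_\yy$ and $\calf_\zz$ agree on $\xx$, so they are equal and Proposition \ref{prop unique} applies.
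\end{proof}

\begin{remark}
The reduction to Laurent monomials is the one in \cite{GS}. A single mutation is used to exclude negative exponents in \cite[Section 2]{GM}.
\end{remark}

\section{Friezes of type $\At$}\label{sect 4}

Fix a positive integral frieze $\calf$. In a given seed, we call $a_i=\calf(x_i)$ the \emph{value} of the vertex $i$. The \emph{core} of the seed is the full subquiver on the vertices of value greater than 1. We are looking for a seed with empty core.

\begin{lemma}\label{lem descent}
If the core of a seed is thin and non-empty, then some mutation lowers the value of the mutated vertex and leads to a seed with thin core.
\end{lemma}

\begin{proof}
Let $C$ be the core and $m\ge2$ the largest value. Since $C$ has no oriented cycle, we can choose a vertex $k$ of value $m$ that receives no arrow from a vertex of value $m$. We mutate at $k$ and put $m'=\calf(x_k')$. Vertices outside $C$ have value 1, so \eqref{eq exchange} gives
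\begin{equation}\label{eq core}
mm'=\prod_{i\to k\text{ in }C}a_i\ +\prod_{k\to j\text{ in }C}a_j .
\end{equation}
The new core is $\mu_kC$, with the vertex $k$ deleted if $m'=1$.

Suppose that $k$ is a sink or a source of $C$, possibly an isolated vertex. One product in \eqref{eq core} is empty and the other has at most two factors, so $mm'=ab+1$ with $1\le a,b\le m$. Neither $a$ nor $b$ equals $m$, because $m$ does not divide 1. Therefore
\[mm'\le(m-1)^2+1<m^2,\]
and $m'<m$. The mutation of $C$ just reverses the arrows at a sink or source, which keeps it thin. So the new core is thin.

Otherwise the arrows of $C$ at $k$ form a path $i\to k\to j$. We have $a_i<m$ by the choice of $k$, so
\[mm'=a_i+a_j<2m,\]
and $m'=1$. The new core is therefore $C$ with the path $i\to k\to j$ replaced by one arrow $i\to j$. It is thin: no vertex has gained an arrow, and an oriented cycle through the new arrow would give an oriented cycle of $C$ through $k$.
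\end{proof}

Theorem \ref{thm B} is a special case of the next statement, and so is the unitarity theorem of Conway and Coxeter.

\begin{theorem}\label{thm thin}
If $Q$ is mutation equivalent to a thin quiver, then all positive integral friezes of type $Q$ are unitary.
\end{theorem}

\begin{proof}
A seed with thin quiver has thin core. Among all seeds with thin core, take one for which the positive integer $a_1+\cdots+a_n$ is smallest. By Lemma \ref{lem descent} its core is empty, that is, all its values are 1.
\end{proof}

\subsection{A frieze of type $\At_{2,1}$}
Iterating the lemma finds the cluster of value 1 explicitly.

\begin{example}
Let $Q$ have the arrows $1\to2\to3$ and $1\to3$, and consider the frieze vector $(2,7,5)$. The descent runs as follows.
\[
\begin{array}{c|c|c|c}
\text{values}&\text{core}&k&\text{relation \eqref{eq core}}\\ \hline
(2,7,5)&Q&2&7\cdot1=2+5\\
(2,1,5)&1\rightrightarrows3&3&5\cdot1=2\cdot2+1\\
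(2,1,1)&\text{the vertex }1&1&2\cdot1=1+1\\
(1,1,1)&\text{empty}&&
\end{array}
\]
The quivers of the last three seeds contain oriented cycles, but their cores do not.
\end{example}

\subsection{Further unitarity results}
Signs play no role in the descent. In type $\mathbb{A}_n$ the following statement is due to Fontaine \cite{F}.

\begin{proposition}
If $Q$ is mutation equivalent to a thin quiver, then all non-zero integral friezes of type $Q$ are unitary.
\end{proposition}

\begin{proof}
Repeat the proofs of Lemma \ref{lem descent} and Theorem \ref{thm thin} with the positive integers $a_i=|\calf(x_i)|$ and $m'=|\calf(x_k')|$. Relation \eqref{eq core} now holds up to the signs of its two terms. In the first case $mm'=ab\pm1$, which again gives $a,b\ne m$ and $mm'\le(m-1)^2+1$. In the second case $mm'\le a_i+a_j<2m$. The rest is unchanged.
\end{proof}

\begin{remark}
Neither condition in the definition of a thin quiver can be dropped from Theorem \ref{thm thin}. There is a non-unitary positive integral frieze of type $\mathbb{D}_4$, see \cite{FP}. This mutation class contains both the oriented 4-cycle, which has two arrows at each vertex, and an acyclic quiver with three arrows at one vertex.
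\end{remark}

\end{document}
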